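# Small ideals in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over any perfect field, any $s$ forms of degree at most $d$ lie in an ideal generated by an $R_t$-sequence of at most $A(d)(s+t)^{w(d)}$ forms of degree at most $d$. There is no restriction on the characteristic, and the constants do not depend on the field. This answers the two questions Lampert asked about his small ideals theorem. Over algebraically closed fields we obtain the explicit bound $(s+t)^{2^{d-1}}$. We also determine the imperfect fields for which the geometric form of the theorem holds.

## 1. Introduction

Let $k$ be a field of characteristic $p\ge0$, let $R=k[x_1,\dots,x_n]$, and fix $d\ge2$. For a list $G=(G_1,\dots,G_S)$ of forms of positive degree, let $\Sigma(G)\subset\bar k^n$ be the set of common zeros at which the gradients $\nabla G_i$ are linearly dependent. Call $G$ **$t$-smooth** if
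$$\dim\Sigma(G)<n-S-t,\qquad\text{where }\dim\emptyset=-\infty.$$
A $t$-smooth list is an *$R_t$-sequence*: it is a regular sequence, and the quotient of $R$ by each initial segment satisfies Serre's condition $R_t$ (see §2). Over perfect fields the two notions agree.

Given forms $g_1,\dots,g_s$ of positive degrees at most $d$, we seek a short $t$-smooth list of forms of degree at most $d$ whose ideal contains them.

### Previous results

Over algebraically closed fields, Ananyan and Hochster [AH] bounded the length independently of $n$, but their argument does not give a polynomial bound. Lampert and Ziegler [LZ] obtained regular sequences of polynomial length over algebraically closed fields of characteristic greater than $d$.

Lampert [L] obtained $R_t$-sequences of length polynomial in $s+t$, with an unspecified exponent depending on $d$, in two cases:

* $k$ is algebraically closed, and $p=0$ or $d\le p+1$;
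* $k$ is finite and $d\le p$.

He asked whether the restriction on the degree is necessary, and whether the theorem holds over every perfect field. The regularization results of Lampert, Snowden and Ziegler [LSZ] extend it to all fields of characteristic zero. To my knowledge, both questions have remained open in positive characteristic.

### New results

Put $\kappa=[k:k^p]$ if $0<p\le d$, and $\kappa=1$ otherwise. In particular, $\kappa=1$ for every perfect field.

**Theorem 1.** *There are constants $A(d)$ and $w(d)=d^{O(d^2)}$ with the following property. Let $k$ be any field with $\kappa<\infty$, and let $s,t\ge1$. Any forms $g_1,\dots,g_s\in R$ of positive degrees at most $d$ lie in the ideal of a $t$-smooth list $G_1,\dots,G_S\in R$ of forms of degree at most $d$, with*
$$S\le A(d)\,(s+t+\kappa)^{w(d)}.$$

**Theorem 2.** *If $k$ is algebraically closed, of any characteristic, one can take $S\le(s+t)^{2^{d-1}}$.*

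The hypothesis $\kappa<\infty$ in Theorem 1 is necessary, and any bound must be at least $\kappa$ (§8). I do not claim that the exponents are optimal.

Theorem 1 also has a consequence for strength. The *strength* of a form over $k$ is the least number of terms in an expression for it as a sum of products of two forms of positive degree over $k$. The *Birch rank* of $f_1,\dots,f_s$ is the codimension in $\bar k^n$ of the locus where their gradients are dependent.

**Corollary 3.** *Suppose $\kappa<\infty$. If forms $f_1,\dots,f_s\in R$ of degree $d$ have Birch rank $\beta$, then some nontrivial $k$-linear combination of them has strength at most $A(d)(s+\beta+1+\kappa)^{w(d)}$ over $k$.*

The Birch rank of a form is at most twice its strength over $\bar k$. So over every perfect field, strength is polynomially bounded by strength over $\bar k$, uniformly in the field.

For $p=0$ or $p>d$, polynomial bounds of this kind are in [BDLZ], and linear bounds over perfect fields follow from [BL, CY1, CY2]. For $0<p\le d$ and $\kappa<\infty$, the known general bound [BDS] is non-explicit and may depend on the field. Corollary 3 is new in that range.

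### Method and credit

The proof in [L] needs the Taylor coefficients of forms of high strength to have high strength. This fails in small characteristic, for instance for $\sum x_i^{p+1}$. We instead add the Taylor coefficients to the ideal. This is affordable because the new forms of degree $j$ come only from forms of degree greater than $j$.

Over a general field there may be no rational point at which to expand. We therefore use points with values in certain Artinian algebras. Such points can be found by solving linear equations, and they still detect singularities in every characteristic.

Several ideas are borrowed. Expansion at a smooth point of the singular locus comes from [KLP], and the degree-by-degree counting from [LZ, L]. Parametrizing by successive linear equations is familiar for multilinear forms [CM, LSZ, CY1]. Regularizing lower degrees to compensate for the failure of Euler's formula follows [AH, L].

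## 2. Conventions

A **system** is a finite list $G=(G_1,\dots,G_S)$ of forms with assigned degrees $d_i\in\{1,\dots,d\}$. Zero forms and repetitions are allowed. A linear combination is *nontrivial* if its coefficients are not all zero.

We write $G_{\le j}$ and $G_{<j}$ for the subsystems of the indicated degrees. The numbers of members of degree $\ge j$ and $>j$ are $m_{\ge j}(G)$ and $m_{>j}(G)$. The zero scheme is $V(G)$. A $\bar k$-point of $V(G)$ outside $\Sigma(G)$ is a **nonsingular zero**.

We use the following standard facts.

* $G$ is a regular sequence if and only if $\dim V(G)=n-S$. In that case $V(G)$ is equidimensional and every subsystem is a regular sequence.
* A $t$-smooth system with $t\ge0$ is a regular sequence, because a component of dimension greater than $n-S$ would lie in $\Sigma(G)$. Its quotient ring satisfies $R_t$ by the Jacobian criterion.
* A subsystem $G'$ of a $t$-smooth system $G$ is $t$-smooth. Indeed, $\Sigma(G')$ is a closed cone, and its intersection with the zeros of the remaining forms lies in $\Sigma(G)$.
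* If $G$ is $1$-smooth, then $R/(G)$ is a normal domain, and remains so after any extension of $k$. This follows from Serre's criterion and the connectedness of cones.

## 3. Algebraically closed fields

**Lemma 4.** *Let $k=\bar k$, and suppose $G$ is not $t$-smooth. Then some member of $G$, of degree $e$ say, lies in the ideal generated by the other members together with at most $m_{>j}(G)+t$ new forms of each degree $1\le j<e$.*

*Proof.* Choose an irreducible component $Z$ of $\Sigma(G)$ of codimension $c\le S+t$, and a smooth point $z$ of the reduced variety $Z$. Order $G$ by nondecreasing degree. Call $G_i$ *bad* if $\nabla G_i(z)$ lies in the span of the preceding gradients, and *good* otherwise. Let $b\ge1$ be the number of bad members. Let $G_q$ be the first bad member, and let $e$ be its degree.

Extend the $S-b$ good members to a list $u_1,\dots,u_c\in I(Z)$ with independent differentials at $z$. This requires at most $t+b$ additional polynomials. The $u_l$ generate $I(Z)$ locally at $z$, so
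$$G_q(z+x)=\sum_l a_l(x)\,u_l(z+x)\qquad\text{in }k[[x]].$$
Comparing linear terms shows that $a_l(0)=0$ unless $u_l$ is one of $G_1,\dots,G_{q-1}$.

Write $u^{(j)}$ for the degree $j$ part of $u(z+x)$. We have $u_l^{(0)}=0$. If $d_i\le j$, then $G_i^{(j)}$ is $G_i$ or $0$. Comparing terms of degree $e$ therefore gives
$$G_q\in(G_1,\dots,G_{q-1})+\big(u_l^{(j)}:1\le l\le c,\ 1\le j<e\big).$$
Fix $j<e$. Good members of degree at most $j$ contribute no new form of degree $j$, and all bad members have degree greater than $j$. So at most $(m_{>j}(G)-b)+(t+b)$ new forms of degree $j$ are needed. ∎

*Proof of Theorem 2.* Start with $G=(g_1,\dots,g_s)$. While $G$ is not $t$-smooth, replace the member given by Lemma 4 by the new forms. The ideal never shrinks. The vector counting the members of degrees $d,d-1,\dots,1$ decreases lexicographically, so the process ends.

Let $N_j$ be $s$ plus the number of forms of degree at least $j$ that are ever added. Then $N_d=s$. At most $N_{j+1}$ steps delete a form of degree greater than $j$. Each such step adds at most $N_{j+1}+t$ forms of degree $j$, and other steps add none. Hence
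$$N_j+t\le(N_{j+1}+t)(N_{j+1}+1)\le(N_{j+1}+t)^2.$$
The final system has at most $N_1\le(s+t)^{2^{d-1}}$ members. ∎

## 4. Test algebras

From now on $k$ is arbitrary. A **test algebra** is a finite-dimensional commutative graded $k$-algebra
$$B=k\oplus B_1\oplus\dots\oplus B_d.$$
Let $B_+$ be its ideal of elements of positive degree. In all constructions below, products of degree greater than $d$ are set to zero.

For $\gamma\in B_1^n$ we have $G_i(\gamma)\in B_{d_i}$. After a choice of bases, the coordinates of these elements form a system $G_B$ on the affine space $B_1^n$. Each $G_i$ contributes $\dim B_{d_i}$ forms of degree $d_i$.

For $P=k[\sigma]/(\sigma^{d+1})$ we have $G_P=G$. For the Segre product $B\#B'=\bigoplus_j B_j\otimes B'_j$ we have
$$(G_{B'})_B=G_{B\#B'}.$$

For a graded ideal $\mathfrak a\subset B_+$, define
$$\Lambda_{\mathfrak a}(\gamma):\mathfrak a_1^n\longrightarrow\bigoplus_i\mathfrak a_{d_i},\qquad y\longmapsto\Big(\sum_\nu(\partial_\nu G_i)(\gamma)\,y_\nu\Big)_i.$$
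Thus $\Lambda_{B_+}$ is the Jacobian of $G_B$.

Choose linear splittings $B_j\cong(B/\mathfrak a)_j\oplus\mathfrak a_j$. Then $G_B$ consists of $G_{B/\mathfrak a}$ and some further equations, whose Jacobian in the variables $\mathfrak a_1^n$ is $\Lambda_{\mathfrak a}$. This gives two facts.

**(S)** The projection $V(G_B)\to V(G_{B/\mathfrak a})$ is smooth wherever $\Lambda_{\mathfrak a}$ is surjective.

**(L)** If $\mathfrak a^2=0$, the further equations are affine-linear in the variables $\mathfrak a_1^n$. Their linear part $\Lambda_{\mathfrak a}(\gamma)$ depends only on $\gamma$ modulo $\mathfrak a$.

**Definition.** The ideal $\mathfrak a$ is **admissible** if
$$\mathfrak a_j=\operatorname{span}\{\xi^{j-1}\eta:\ \xi\in B_1,\ \eta\in\mathfrak a_1\}\qquad(1\le j\le d).$$
The algebra $B$ is **admissible** if $B_+$ is admissible. It is **triangular** if there is a chain of graded surjections
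$$B=B^{(K)}\to B^{(K-1)}\to\dots\to B^{(0)}=k$$
whose kernels are admissible ideals of square zero.

Let $B\ltimes\mathfrak a^{\oplus T}$ denote $B\oplus\mathfrak a^{\oplus T}$, with the second summand an ideal of square zero.

**Lemma 5.**

1. *Triangular algebras are admissible.*
2. *If $B$ and $\mathfrak a$ are admissible, so is $B\ltimes\mathfrak a^{\oplus T}$.*
3. *If $B$ is triangular and $B'$ is admissible, then $B\#B'$ is triangular.*

*Proof.* If an ideal and the quotient by it are both admissible, then lifting spanning elements shows that the algebra is admissible. This gives (1) and (2). For (3), use the chain $B^{(i)}\#B'$ and the identity
$$(\xi\otimes\xi')^{j-1}(\eta\otimes\eta')=\xi^{j-1}\eta\otimes\xi'^{\,j-1}\eta'.\qquad∎$$

**Lemma 6.** *Suppose $G_{B\ltimes\mathfrak a^{\oplus T}}$ is a regular sequence. Then $G_B$ is a regular sequence, and the locus $D\subset V(G_B)$ where $\Lambda_{\mathfrak a}$ is not surjective satisfies $\dim D\le\dim V(G_B)-T$.*

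*Proof.* The equations are $G_B(\gamma)=0$ and $\Lambda_{\mathfrak a}(\gamma)y_l=0$ for $1\le l\le T$. In particular $G_B$ is a subsystem, so it is regular.

Put $\delta=n\dim\mathfrak a_1-\sum_i\dim\mathfrak a_{d_i}$. The whole zero scheme has dimension $\dim V(G_B)+T\delta$. Its fibres over $D$ have dimension at least $T(\delta+1)$. ∎

We now construct the algebras used to detect singularities. Given $m\ge1$, let $M$ be the least positive integer with
$$\exp\big(M/(3d)\big)>3d^2(M+2m).\tag{1}$$
Then $M=O(d\log(d(m+2)))$. Put
$$a=dM,\qquad N=2a,\qquad C=k[\tau_1,\dots,\tau_M]/(\tau_1^{a+1},\dots,\tau_M^{a+1}),$$
and give $C$ its usual grading. Define test algebras $B,E$ and an ideal $\mathfrak b\subset E$ by
$$B_j=C_{jN},\qquad E_j=C_{\le jN},\qquad\mathfrak b_j=\bigoplus_{a\le i<jN}C_i\qquad(0\le j\le d).\tag{2}$$
Here $E$ is the external direct sum of the $E_j$, and all products are induced from $C$.

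**Lemma 7.** *For the objects in (2):*

1. *$E$ and $\mathfrak b$ are admissible, and $B$ is triangular.*
2. *$\dim C_{eN}>2m\dim C_{\le eN-a}$ for $1\le e\le d$.*
3. *$\dim B\le\dim E\le(m+2)^{d^{O(1)}}$.*

*Proof.* (1) The spanning condition is trivial for $j=1$, so let $2\le j\le d$. A monomial of degree at least $a=dM$ has an exponent at least $d$. We can therefore *peel* from it a factor $\tau_l^{j-1}$ for some $l$.

Given a monomial of degree at most $jN$, peel while the remaining degree exceeds $N$. At most $N$ peelings occur. They express the monomial as $\xi^{j-1}\eta$ with $\xi,\eta\in E_1$.

Given a monomial of degree in $[a,jN)$, peel while the remaining degree is at least $N$. Again at most $N$ peelings occur. Since $N-d\ge a$, the remainder has degree in $[a,N)$, so it lies in $\mathfrak b_1$. Thus $E$ and $\mathfrak b$ are admissible.

For $1\le l\le M$ and $0\le i\le a$, put
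$$C(l,i)=C/(\tau_l^{i+1},\tau_{l+1},\dots,\tau_M).$$
We have $C(M,a)=C$, $C(1,0)=k$, and $C(l,0)=C(l-1,a)$ for $l>1$. Taking the components of degrees $0,N,\dots,dN$ gives a chain of surjections from $B$ to $k$.

For $i\ge1$, the kernel of $C(l,i)\to C(l,i-1)$ has square zero. It is spanned by monomials $\tau_l^i\mu$, where $\mu$ involves only $\tau_1,\dots,\tau_{l-1}$. If such a monomial has degree $jN$, we can peel exactly $N$ times from $\mu$, because the remaining degree of $\mu$ never falls below $N-i\ge a$. This gives $\tau_l^i\mu=\xi^{j-1}(\tau_l^i\mu')$, where $\xi$ and $\tau_l^i\mu'$ both have degree $N$. So the kernels in the chain are admissible.

(2) Put $\Pi(D)=\binom{D+M}{M}$ and take $D=eN$. Since $D+M\le3d^2M$,
$$\frac{\Pi(D-a)}{\Pi(D)}=\prod_{i=1}^M\Big(1-\frac a{D+i}\Big)\le\exp\big(-M/(3d)\big).$$
There are $\frac M{D+M}\Pi(D)\ge\Pi(D)/(3d^2)$ monomials of degree exactly $D$. At most $M\,\Pi(D-a)$ of them vanish in $C$. Also $\dim C_{\le D-a}\le\Pi(D-a)$. The claim now follows from inequality (1).

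(3) We have $\dim E\le(d+1)\Pi(dN)\le(d+1)2^{3d^2M}$. ∎

## 5. Free systems are smooth

Say that $G$ is **free over $B$** if $G_B$ has a nonsingular zero over $\bar k$.

**Proposition 8.** *There is an integer $h=d^{O(1)}$ with the following property. Let $F$ be a system, and let $f_1,\dots,f_m$ be forms of common degree $e\le d$, with $m\ge1$. Suppose that:*

* *$F_{B'}$ is a regular sequence for every admissible $B'$ of dimension at most $(m+2)^h$;*
* *$(F,f_1,\dots,f_m)$ is free over every triangular algebra of dimension at most $(m+2)^h$.*

*Then $(F,f_1,\dots,f_m)$ is a regular sequence.*

*Proof.* Take $B,E,\mathfrak b$ from (2), and put $T=2m\dim E+1$. By Lemmas 5 and 7, the algebras
$$P\ltimes P_+^{\oplus m},\qquad B\ltimes B_+^{\oplus2},\qquad E\ltimes\mathfrak b^{\oplus T}$$
are admissible and have dimension at most $(m+2)^h$, for a suitable $h=d^{O(1)}$.

Extend scalars to $\bar k$. Lemma 6 and (S) give three facts.

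* (a) $X=V(F)$ is a complete intersection, smooth outside codimension at least $m$.
* (b) $F_B$ is $1$-smooth, so $V(F_B)$ is irreducible.
* (c) $V(F_E)$ is equidimensional, and $\pi:V(F_E)\to V(F_{E/\mathfrak b})$ is smooth outside a closed subset of codimension at least $T$.

A point of $V(F_E)$ is a vector $\Gamma\in(C_{\le N})^n$ with $F(\Gamma)=0$ in $C$. For $j\ge1$, truncation and extraction of the top component identify $(E/\mathfrak b)_j$ with $(C/C_{\ge a})\times C_{jN}$. These identifications respect products. Hence
$$V(F_{E/\mathfrak b})=\mathcal J\times V(F_B),$$
where $\mathcal J$ is the scheme of $C/C_{\ge a}$-valued points of $X$. In these terms $\pi(\Gamma)=(\Gamma\bmod C_{\ge a},\ \Gamma_N)$, where $\Gamma_N$ is the component of degree $N$.

Suppose the conclusion fails. Then $V(F,f_1,\dots,f_m)$ has an irreducible component $Z$ of codimension less than $m$ in $X$. By (a), there is a point $z\in Z$ at which both $X$ and the reduced variety $Z$ are smooth.

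Near $z$, the ideal of $Z$ in $X$ is generated by fewer than $m$ functions $u_l$. Write $f_i=\sum_l v_{il}u_l$. The $m$ rows of the matrix $(v_{il}(z))$ are dependent. So some nontrivial linear combination $f$ of the $f_i$ satisfies
$$f=\sum_l u_lv_l,\qquad u_l(z)=v_l(z)=0,\tag{3}$$
on an affine neighbourhood $X^0$ of $z$ in $X$.

By freeness over $B$, the map $(f_1,\dots,f_m):V(F_B)\to B_e^m$ has surjective differential at a smooth point. Therefore
$$f:V(F_B)\to B_e=C_{eN}\quad\text{is dominant.}\tag{4}$$
We will contradict (4).

Consider the open set of $\Gamma\in V(F_E)$ whose constant term lies in $X^0$. Such a $\Gamma$ is a $C$-valued point of $X^0$. Thus $u_l(\Gamma),v_l(\Gamma)\in C$ are defined, and their coefficients are regular functions of $\Gamma$. In this open set, let
$$Y=\{\Gamma:\ u_l(\Gamma),v_l(\Gamma)\in C_{\ge a}\text{ for all }l\}.$$
The set $Y$ contains the constant vector $z$ and is cut out by fewer than $T$ equations. By Krull's height theorem and (c), $\pi$ is smooth at some point $\Gamma^*\in Y$.

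Smooth morphisms are open, so the image of $\pi$ contains an open neighbourhood of $\pi(\Gamma^*)$. Fix the $\mathcal J$-coordinate to be that of $\Gamma^*$. Membership in $Y$ depends only on this coordinate. We obtain a nonempty open set $O\subset V(F_B)$ such that every $\gamma\in O$ equals $\Gamma_N$ for some $\Gamma\in Y$.

For such $\gamma$ and $\Gamma$, the element $f(\gamma)$ is the component of degree $eN$ of
$$f(\Gamma)=\sum_l u_l(\Gamma)v_l(\Gamma).$$
All the factors lie in $C_{\ge a}$, so only their components of degree at most $eN-a$ contribute. Hence $f(O)$ lies in the image of a polynomial map from an affine space of dimension at most $2m\dim C_{\le eN-a}$.

By Lemma 7(2), $f(O)$ is not dense in $C_{eN}$. But $O$ is dense in $V(F_B)$ by (b). This contradicts (4). ∎

**Definition.** Let $c\ge0$ and $r\ge2$. A system $G$ is **$(c,r)$-free** if, for each $1\le j\le d$, the subsystem $G_{\le j}$ is free over every triangular $k$-algebra of dimension at most $(m_{\ge j}(G)+r)^c$.

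The size of the algebras used in degree $j$ does not depend on the number of members of lower degree. This is what will make the final bound polynomial.

**Lemma 9.** *Let $\ell\ge1$. If $G$ is $(\ell+\ell c+c,\,r)$-free and $B'$ is admissible with $\dim B'\le r^\ell$, then $G_{B'}$ is $(c,2)$-free.*

*Proof.* Let $B$ be triangular with $\dim B\le(m_{\ge j}(G_{B'})+2)^c$. By Lemma 5, $B\#B'$ is triangular. Its dimension is at most
$$r^\ell\big(r^\ell m_{\ge j}(G)+2\big)^c\le\big(m_{\ge j}(G)+r\big)^{\ell+\ell c+c}.$$
So $((G_{B'})_{\le j})_B=(G_{\le j})_{B\#B'}$ has a nonsingular zero. ∎

**Proposition 10.** *There is an integer $c=d^{O(d)}$ such that, for all $t\ge1$, every $\big(c,(d+1)(t+2)\big)$-free system is $t$-smooth.*

*Proof.* Set $c_0=0$ and $c_e=h+hc_{e-1}+c_{e-1}$. We first show by induction on $e$ that every $(c_e,2)$-free system $G$ of degrees at most $e$, in any number of variables, is a regular sequence. For $e=0$ the system is empty.

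For $e\ge1$, put $F=G_{<e}$ and let $m$ be the number of members of degree $e$. If $m=0$, the inductive hypothesis applies directly. Otherwise, $F$ is $(c_e,m+2)$-free, because $m_{\ge j}(F)+m=m_{\ge j}(G)$ for $j<e$. By Lemma 9 and induction, $F_{B'}$ is a regular sequence for every admissible $B'$ of dimension at most $(m+2)^h$. Since $c_e\ge h$, both hypotheses of Proposition 8 hold. So $G$ is a regular sequence.

Now take $c=2c_d+1$ and $B'=P\ltimes P_+^{\oplus(t+1)}$. This algebra is admissible and has dimension at most $(d+1)(t+2)$. For $G$ as in the statement, Lemma 9 with $\ell=1$ shows that $G_{B'}$ is $(c_d,2)$-free, hence regular. Lemma 6 gives $\dim\Sigma(G)\le n-S-t-1$. ∎

## 6. Systems that are not free

Let $U\subset k^n$ be a subspace with basis $v_1,\dots,v_u$. Expand
$$G_i(x+\theta_1v_1+\dots+\theta_uv_u)=\sum_\beta\theta^\beta G_{i,\beta}(x).$$
Let $J_e(U)$ be the ideal generated by those $G_{i,\beta}$ whose degree $d_i-|\beta|$ lies between $1$ and $e-1$. It is generated by $G_{<e}$ together with at most
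$$(\dim U)^d\,m_{>j}(G)\tag{5}$$
further forms of each degree $1\le j<e$.

For an ideal $J$, write $\mathrm df\equiv0\pmod J$ if $\mathrm df$ vanishes in $\Omega_{(R/J)/k}$. Equivalently,
$$\mathrm df\in J\,\Omega_{R/k}+R\,\mathrm dJ.$$
This is a linear condition on $f$. It is compatible with field extension and persists when $J$ is enlarged.

**Proposition 11.** *Suppose a system $G$ with $S$ members is not free over a triangular algebra $B$ of dimension $b$. Then there are a degree $e$, a nontrivial $k$-linear combination $f$ of the members of degree $e$, and a subspace $U\subset k^n$ such that*
$$\dim U\le b^2\lceil\log_2(4dSb)\rceil,\qquad\mathrm df\equiv0\pmod{J_e(U)}.$$

*Proof.* **Step 1: a generic linear dependence.** Take a chain $B^{(K)}\to\dots\to B^{(0)}$ as in the definition. Omitting isomorphisms, we may assume $K\le b$. Let $\Lambda_j$ be the map associated with the kernel of $B^{(j)}\to B^{(j-1)}$. By (L), it is a matrix of functions on $V(G_{B^{(j-1)}})$.

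Let $W_0$ be the point $V(G_{B^{(0)}})$. Inductively, let $W_j\subset V(G_{B^{(j)}})$ be the preimage of the open subscheme of $W_{j-1}$ where $\Lambda_j$ is surjective. Then $W_j$ is an open subscheme of $V(G_{B^{(j)}})$. By (L), it is a Zariski locally trivial affine-space bundle over an open subscheme of $W_{j-1}$. Hence each $W_j$ is empty or geometrically integral.

The Jacobian of $G_{B^{(j)}}$ is block triangular with diagonal blocks $\Lambda_1,\dots,\Lambda_j$. So $W_j$ consists of nonsingular zeros, and by hypothesis $W_K=\emptyset$.

Choose the least $j_0$ with $W_{j_0}=\emptyset$, and put
$$W=W_{j_0-1},\qquad\bar B=B^{(j_0-1)},\qquad\mathfrak a=\ker(B^{(j_0)}\to\bar B).$$
Then $\mathfrak a$ is a $\bar B$-module, and the rows of $\Lambda_{\mathfrak a}$ are dependent everywhere on $W$.

Each row $\rho_l$ corresponds to a member $G_{i(l)}$ and an element $\varphi_l$ of a fixed basis of $\mathfrak a_{d_{i(l)}}^*$:
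$$\rho_l(\gamma)(y)=\varphi_l\Big(\sum_\nu(\partial_\nu G_{i(l)})(\gamma)\,y_\nu\Big).$$
Order the rows by nondecreasing $d_{i(l)}$. Let $q$ be least such that $\rho_1,\dots,\rho_q$ are dependent over $k(W)$, and put $e=d_{i(q)}$.

Choose a $(q-1)\times(q-1)$ minor $\delta$ of the first $q-1$ rows that is nonzero on $W$, with $\delta=1$ if $q=1$. On the integral scheme $W'=W\cap\{\delta\ne0\}$, Cramer's rule gives an identity
$$\sum_{l\le q}\lambda_l\rho_l=0,\qquad\lambda_l\in\mathcal O(W'),\quad\lambda_q=1.\tag{6}$$

**Step 2: a point over a small extension.** Put $D_j=(3dSb)^j$. We claim that each nonempty $W_j$ receives a dominant $k$-morphism from an open set $\{\Delta_j\ne0\}$ of an affine space. Moreover, its coordinates are polynomials divided by $\Delta_j$, and these polynomials and $\Delta_j$ have degree at most $D_j$.

The claim is clear for $j=0$. Suppose it holds for $j$, and that $W_{j+1}\ne\emptyset$. Substitute the parametrization into the affine-linear equations of the next stage, and multiply them by $\Delta_j^d$. There are at most $Sb$ equations, and their coefficients now have degree at most $dD_j$. By dominance, their linear part has full row rank.

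Choose a nonzero maximal minor $\delta_j$. Take the unknowns outside its columns as new parameters, and solve for the others by Cramer's rule. With $\Delta_{j+1}=\Delta_j\delta_j$, all degrees are at most
$$D_j+SbdD_j+1\le D_{j+1}.$$
This proves the claim.

Now substitute the parametrization of $W$ into $\delta$, clear denominators in the same way, and multiply by $\Delta_{j_0-1}$. We obtain a nonzero polynomial of degree at most $(3dSb)^b$, every nonzero value of which gives a point of $W'$. So $W'(L)\ne\emptyset$ for every extension $L/k$ with more than $(3dSb)^b$ elements.

Take $L=k$ if $k$ is infinite. Otherwise take $[L:k]=b\lceil\log_2(4dSb)\rceil$. Fix $\gamma_0\in W'(L)$. Let $U\subset k^n$ be the smallest subspace with
$$\gamma_0\in U\otimes_k\bar B_1\otimes_kL.$$
Then $\dim U\le b[L:k]$, as required.

Put $J=J_e(U)$. The condition $\mathrm df\equiv0\pmod J$ is a linear system over $k$ in the coefficients of the combination $f$. It therefore suffices to find a nontrivial solution over $L$. Extend scalars to $L$ for the rest of the proof.

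**Step 3: Taylor expansion.** The functional
$$\sum_{l\le q,\ i(l)=i(q)}\lambda_l(\gamma_0)\varphi_l$$
on $\mathfrak a_e$ is nonzero, because these $\varphi_l$ are independent and $\lambda_q=1$. By admissibility, it is nonzero at $\xi^{e-1}\eta$ for some $\xi\in\bar B_1$ and $\eta\in\mathfrak a_1$. Thus
$$f=\sum_{l\le q,\ d_{i(l)}=e}\lambda_l(\gamma_0)\,\varphi_l(\xi^{e-1}\eta)\,G_{i(l)}$$
is a nontrivial combination of the members of degree $e$.

Write $G_i(\gamma_0+x)=\sum_{j=0}^{d_i}T_{i,j}(x)$, with $T_{i,j}\in\bar B_{d_i-j}\otimes R_j$. Since $\gamma_0$ is a zero of $G_{\bar B}$, and by the definitions of $U$ and $J$,
$$T_{i,0}=0,\qquad T_{i,j}\in\bar B\otimes J\quad(1\le j<e),\qquad T_{i,d_i}=G_i.$$

Let $\mathfrak m=(x_1,\dots,x_n)$, and let $Q$ be the Artinian local ring $R/(J+\mathfrak m^e)$. Then
$$G_i(\gamma_0+\xi x)=\sum_j\xi^jT_{i,j}(x)=0\quad\text{in }\bar B\otimes Q.$$
So $\gamma=\gamma_0+\xi x$ is a $Q$-valued point of $V(G_{\bar B})$. Its reduction is $\gamma_0$, so it factors through the open subscheme $W'$. We may therefore evaluate (6) at $\gamma$.

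For $l\le q$, define
$$H_l=\sum_{j=1}^{d_{i(l)}}\varphi_l\big(\xi^{j-1}\eta\,T_{i(l),j}\big)\in R.$$
The homogeneous components of $H_l$ of degree less than $e$ lie in $J$. Its component of degree $e$ is $\varphi_l(\xi^{e-1}\eta)G_{i(l)}$ if $d_{i(l)}=e$, and zero otherwise.

Differentiating the expansion of $G_i(\gamma_0+x)$ and then substituting $\xi x$ for $x$ gives
$$(\partial_\nu G_i)(\gamma_0+\xi x)=\sum_{j\ge1}\xi^{j-1}\partial_\nu T_{i,j}(x).$$
Hence $\rho_l(\gamma)$, applied to the vector with $\eta$ in position $\nu$ and zeros elsewhere, equals $\partial_\nu H_l$ in $Q$.

Lift $\lambda_l(\gamma)$ to $\tilde\lambda_l\in R$. Its constant term is $\lambda_l(\gamma_0)$. By (6),
$$\sum_{l\le q}\tilde\lambda_l\,\mathrm dH_l\in(J+\mathfrak m^e)\,\Omega_{R/L}.$$
Take the component of degree $e$, giving each $\mathrm dx_\nu$ degree one. On the right, this component lies in $J\,\Omega_{R/L}$. On the left, it is $\mathrm df$ plus an element of $R\,\mathrm dJ$. Thus $\mathrm df\equiv0\pmod J$. ∎

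The next lemma is the only place where $\kappa$ enters.

**Lemma 12.** *Suppose $\kappa<\infty$. Let $F$ be $1$-smooth, and let $f$ be a form of degree $1\le e\le d$ with $\mathrm df\equiv0\pmod{(F)}$. Then $f$ lies in the ideal generated by $F$ and at most $\kappa$ forms of positive degree less than $e$.*

*Proof.* Work in the graded normal domain $Q=R/(F)$. The Euler derivation gives $ef=0$. We may therefore assume $p>0$ and $p\mid e$, so that $\kappa=[k:k^p]$.

Let $\beta_1,\dots,\beta_\kappa$ be a basis of $k$ over $k^p$, and let $K$ be the fraction field of $Q$. The kernel of $\mathrm d:K\to\Omega_{K/k}$ is the compositum $kK^p=\sum_l\beta_lK^p$, by the theory of $p$-bases [M, §26]. So $f=\sum_l\beta_lu_l^p$ with $u_l\in K$.

The ring
$$Q'=Q\otimes_kk^{1/p}=\bigoplus_lQ\,\beta_l^{1/p}$$
is also a normal domain, since $F$ is $1$-smooth. The element $\sum_lu_l\beta_l^{1/p}$ of its fraction field has $p$-th power $f$, so it lies in $Q'$. Thus every $u_l$ lies in $Q$.

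Taking components of degree $e$ in $f=\sum_l\beta_lu_l^p$, we may replace each $u_l$ by its component of degree $e/p$. Lifts of these components to $R$ are the required forms. ∎

## 7. Proof of Theorem 1

Let $c$ be the constant of Proposition 10, and put $r=(d+1)(t+2)$. We define procedures $\operatorname{Reg}(e)$, for $0\le e\le d$, which modify only the members of $G$ of degree at most $e$.

The procedure $\operatorname{Reg}(0)$ does nothing. For $e\ge1$, the procedure $\operatorname{Reg}(e)$ repeats the following *pass* until the system $G_{\le e}$ is $(c,r)$-free.

1. Choose $j$ and a triangular algebra $B$ with $\dim B\le(m_{\ge j}(G_{\le e})+r)^c$ over which $(G_{\le e})_{\le j}$ is not free. Apply Proposition 11 to this subsystem. We obtain a degree $e'\le\min(e,j)$, a combination $f$, and a subspace $U$. Call $e'$ the *degree of the pass*.
2. Adjoin the further generators of $J_{e'}(U)$ counted in (5). They have degrees less than $e'$.
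3. Run $\operatorname{Reg}(e'-1)$.
4. Adjoin the forms given by Lemma 12 for $f$ and $F=G_{<e'}$. Delete one member of degree $e'$ whose coefficient in $f$ is nonzero.

**Correctness.** We show by induction on $e$ that $\operatorname{Reg}(e)$ is well defined, terminates, and does not shrink the ideal $(G_{\le e})$.

After step 3, the system $G_{<e'}$ is $(c,r)$-free. By Proposition 10 it is $1$-smooth. By induction, its ideal contains the ideal $J_{e'}(U)$ from step 2. So Lemma 12 applies in step 4, and the deleted member lies in the ideal generated by the remaining members of degree at most $e'$.

A pass of degree $e'$ lowers the number of members of degree $e'$ by one and leaves higher degrees unchanged. Termination follows from lexicographic order, as in §3.

Now run $\operatorname{Reg}(d)$ on $(g_1,\dots,g_s)$. The output is $t$-smooth by Proposition 10, and its ideal contains every $g_i$.

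**Length.** Let $N_i$ be $s$ plus the total number of forms of degree at least $i$ adjoined during the run, including all recursive calls. These numbers are finite, and $N_d=s$. At every moment, $G$ has at most $N_i$ members of degree at least $i$. Put
$$y_i=N_i+r+\kappa+\log_2N_1.$$

Fix $1\le i<d$ and write $y=y_{i+1}$. Forms of degree $i$ are adjoined only in steps 2 and 4 of passes of degree greater than $i$. There are at most $N_{i+1}$ such passes, since each deletes a different member of degree greater than $i$.

In such a pass we have $j\ge i+1$, so $b=\dim B\le y^c$. Consequently
$$\dim U\le b^2\lceil\log_2(4dN_1b)\rceil\le b^2(y+b)\le y^{3c+1}.$$
By (5) and Lemma 12,
$$N_i\le N_{i+1}+N_{i+1}\big(y^{(3c+1)d}N_{i+1}+\kappa\big).$$
Since $y\ge3$, this gives $y_i\le y_{i+1}^{(3c+1)d+3}$.

Set $w=((3c+1)d+3)^{d-1}=d^{O(d^2)}$. Iterating the last inequality gives
$$N_1^{1/w}\le y_d=s+r+\kappa+\log_2N_1.$$
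Also $\log_2N_1\le\frac12N_1^{1/w}+O_w(1)$. Hence
$$N_1^{1/w}\le2(s+r+\kappa)+O_d(1)=O_d(s+t+\kappa).$$
The output has at most $N_1$ members, which proves Theorem 1. ∎

## 8. Strength, and the necessity of the field hypothesis

*Proof of Corollary 3.* Apply Theorem 1 to $f_1,\dots,f_s$ with $t=\beta+1$. Write $f_i=\sum_ja_{ij}G_j$ with homogeneous coefficients. The columns of $(a_{ij})$ for which $\deg G_j=d$ form a matrix over $k$.

If the rows of this constant matrix are dependent, then a nontrivial $k$-linear combination of the $f_i$ lies in $(G_{<d})$. Its strength is at most $S$, as required.

Suppose instead that the rows are independent. Then $(a_{ij}(x))$ has rank $s$ at every point $x$. On $V(G)$ we have $\nabla f_i=\sum_ja_{ij}\nabla G_j$. So the locus where the $\nabla f_i$ are dependent meets $V(G)$ only inside $\Sigma(G)$. That locus is a nonempty closed cone of codimension $\beta$. Hence $\dim\Sigma(G)\ge n-\beta-S$, contradicting $t$-smoothness. ∎

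Finally, we use the standard example of the instability of strength over imperfect fields; see [BDS].

**Proposition 13.** *Let $0<p\le d$, and let $n\le\kappa$ be a positive integer. There is a form $g$ of degree $p$ in $n$ variables such that every $0$-smooth system over $k$ whose ideal contains $g$ has $n$ members. In particular, if $\kappa=\infty$, no bound independent of $n$ is possible in Theorem 1.*

*Proof.* Choose $\beta_1,\dots,\beta_n\in k$ linearly independent over $k^p$, and put $g=\sum_i\beta_ix_i^p$. The elements $\beta_i^{1/p}$ are linearly independent over $k$. They remain so over $k^{\rm sep}$, since separable and purely inseparable extensions are linearly disjoint. So the only zero of $g$ over $k^{\rm sep}$ is the origin.

If $G$ is $0$-smooth, then $V(G)$ has a dense smooth open subscheme, so its $k^{\rm sep}$-points are dense. If also $g\in(G)$, then $V(G)=\{0\}$. Since $G$ is a regular sequence, it has $n$ members. ∎

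Proposition 13 concerns $t$-smoothness, which is the geometric form of $R_t$. When $\kappa=\infty$, this paper does not decide whether polynomial bounds hold for the weaker, non-geometric condition $R_t$.
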